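\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand\F{{\mathbf F}}
\newcommand\Z{{\mathbf Z}}
\newcommand\Q{{\mathbf Q}}
\newcommand\QE{{\mathcal Q}}
\newcommand\E{{\mathcal E}}
\newcommand\from{\colon}
\newcommand\cc{\subset_c}
\newcommand\ceq{=_c}

\begin{document}

\title{Quasi-edges and cohomology\\{\small A short proof of the Homogeneous Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of the theorem of Mosher, Sageev and Whyte on
quasi-isometric rigidity of homogeneous graphs of groups \cite{MSW00,MSW03}.
It uses textbook group cohomology and an elementary argument about minimal
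cuts in a graph. Calling a tree \emph{bushy} when it has infinitely many ends,
the statement is:

\begin{theorem}[Homogeneous Theorem]
\label{ThmHomogeneous}
Suppose that all vertex and edge groups of a finite graph of groups $\Gamma$
are coarse $\PD(n)$ groups, for a single $n\ge0$, and that the Bass-Serre tree
of $\Gamma$ is bushy. Then every finitely generated group $H$ quasi-isometric
to $\pi_1\Gamma$ splits as a finite graph of groups whose Bass-Serre tree is
bushy and whose vertex and edge groups are quasi-isometric to the vertex and
edge groups of $\Gamma$.
\end{theorem}

The same argument proves the result on which the original proof rests:

\begin{theorem}[Quasi-actions on trees]
\label{ThmQuasiAction}
Every cobounded quasi-action of a group on a bushy tree of bounded valence is
quasiconjugate to a cobounded action on a bushy tree of bounded valence.
\end{theorem}

The original proof of Theorem \ref{ThmHomogeneous} has three stages. Coarse
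separation and packing arguments \cite{FM,KK} show that quasi-isometries
respect vertex spaces, so that $H$ quasi-acts on the Bass-Serre tree $T$. An
orbit of ``quasi-edges'' of $T$ then gives a true action on a graph. Finally
this graph is filled in to a simply connected 2-complex, which is cut along
Dunwoody's tracks \cite{Dun85}. Papasoglu found an independent proof
\cite{Pap}, and Margolis has generalized the theorem by a finer analysis of
coarse separation \cite{Mar18,Mar21}. The last stage can also be carried out
with structure trees \cite{DD,TW,KM}. The most economical treatment we know is
that of Diekert and Wei\ss\ \cite{DW}, following Kr\"on \cite{Kron}; it ranks
cuts by the number of other cuts that they cross, and then studies the blocks
of the resulting tree.

Two observations shorten this route. The first is that, for $G=\pi_1\Gamma$,
the quasi-edges of $T$ are exactly the nonzero elements of
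$H^{n+1}(G;(\Z/2)G)$. Quasi-isometries of $G$ act on this group, so $H$ acts on
the quasi-edges from the outset. The first stage disappears, and with it all
use of coarse separation. The second is that cuts can be ranked by counting the
nearby pairs of vertices that they separate. One identity then shows that
minimal cuts never cross, and a compactness argument shows that they occur
everywhere. Tracks, accessibility, crossing numbers and blocks are not needed.

\paragraph{Remark} Many ingredients are borrowed. Quasi-edges, and the graph
built on one of their orbits, come from \cite{MSW00,MSW03}. Quasi-isometry
invariance of cohomology with group ring coefficients goes back to Gersten and
Roe \cite{Ger,Roe}. Locating a class by the balls that can support it is the
idea behind Kleiner's mobility sets, explained in \cite{Mar18}, and the
finiteness of the set of classes supported in a ball is exploited in
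\cite{Mar21}. Our norm on cuts is a two-term variant of Bergman's norm
\cite{Ber}, which was also used to obtain nested sets in \cite{DS}. Minimizing
in two stages and comparing opposite corners follows \cite{Kron,DW}, and the
tree of a nested family is Dunwoody's \cite{Dun79}. Our contribution is the
way these are combined, through the two observations above. The inhomogeneous
results of \cite{MSW00} are not treated here.

\section*{Coarse language and duality groups: a review}

Write $\F=\Z/2$. Graphs are connected and locally finite, and are identified
with their vertex sets, carrying the edge path metric. Finitely generated
groups carry left invariant word metrics. The closed $R$-neighborhood of $A$
is $N_R(A)$. As in \cite{MSW00}, $A\cc B$ means that $A\subset N_R(B)$ for some
$R$, and $A\ceq B$ means that $A\cc B\cc A$.

A \emph{quasi-action} of $H$ on $X$ is a family of quasi-isometries
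$x\mapsto h\cdot x$, with common constants, for which
$d(g\cdot(h\cdot x),gh\cdot x)$ is bounded independently of $g,h,x$. It is
\emph{cobounded} if its orbits are coarsely dense. A \emph{quasiconjugacy} is a
quasi-isometry which is equivariant up to bounded error.

A quasi-isometry of graphs induces a bijection of ends, and a quasi-geodesic
line in a tree is uniformly close to a geodesic line. Call a vertex of a tree a
\emph{branch vertex} if its removal leaves at least three infinite components.
Call the tree \emph{uniformly bushy} if, for some $b$, every vertex is within
$b$ of a branch vertex. A bushy tree with a cobounded quasi-action is uniformly
bushy: move one infinite tripod around by the quasi-action and straighten its
three lines.

A coarse $\PD(n)$ space \cite{KK} is, among other things, a locally finite
acyclic simplicial complex $X$ with a chain homotopy equivalence
$C_c^*(X)\simeq C_{n-*}(X)$. Thus over any field $H^i_c(X)$ has dimension $1$
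for $i=n$ and vanishes otherwise. A \emph{coarse $\PD(n)$ group} is a group
with a proper, cobounded, simplicial action on such a space. We need only the
following well known facts about these groups.

\begin{lemma}
\label{LemPD}
Let $K$ be a coarse $\PD(n)$ group. Then $K$ is of type $\FP_\infty$ over $\F$,
and $H^i(K;\F K)$ is $\F$ for $i=n$ and $0$ otherwise. Every coarse $\PD(n)$
subgroup $K'$ of $K$ has finite index.
\end{lemma}

\begin{proof}
Let $K$ act on $X$ as above. Each term of the resolution $C_*(X;\F)$ of $\F$ is
a finite sum of modules $\F[K/K_\sigma]$ with $K_\sigma$ finite. These modules
are of type $\FP_\infty$, so $K$ is too \cite[Proposition 1.1]{Bro87}. Since
$H^i(K_\sigma;\F K)=0$ for $i>0$, the groups $H^*(K;\F K)$ are computed by
$\Hom_K(C_*(X;\F),\F K)=C^*_c(X;\F)$. This proves the first assertion.

For the second we follow Strebel \cite{Str}. The resolution $C_*(X;\Q)$ is
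finite and consists of finitely generated projective $\Q K$-modules, and its
dual has cohomology only in degree $n$, where it is a one-dimensional module
$\Omega_K$. Bieri--Eckmann duality \cite[\S9]{Bie} therefore gives
$H_n(K;M)\cong(\Omega_K^{-1}\otimes M)^K$ for every $\Q K$-module $M$, and
likewise for $K'$. By Shapiro's lemma,
$$0\ne H_n(K';\Omega_{K'})\cong H_n(K;\Ind_{K'}^K\Omega_{K'})
\cong\bigl(\Omega_K^{-1}\otimes\Ind_{K'}^K\Omega_{K'}\bigr)^K .$$
The support of a nonzero invariant vector is a finite, nonempty, $K$-invariant
subset of $K/K'$. Hence $K/K'$ is finite.
\end{proof}

\section*{Quasi-edges}

For a set $A$ of vertices of a graph, let $A^*$ be its complement, $\delta A$
the set of edges joining $A$ to $A^*$, and $\partial A$ the set of endpoints of
those edges. Call $A$ a \emph{cut} if $\delta A$ is finite. Each end of the
graph then lies in exactly one of $A$ and $A^*$.

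Let $T$ be a uniformly bushy tree of bounded valence, with base vertex $o$.
Every finite set of edges of $T$ is $\delta A$ for a cut $A$, unique up to
complement. Write $[A]\in H^1_c(T;\F)$ for the class of $\delta A$. Then
$[A]=0$ if and only if $A$ or $A^*$ is finite, and
$[A]+[A']=[A\mathbin\triangle A']$. A \emph{quasi-edge} is a nonzero class;
equivalently, it is a partition of the ends of $T$ into two nonempty clopen
sets. Let $\QE$ be the set of quasi-edges, and let
$$\QE(x,R)=\{[A]\in\QE \mid \partial A\subset N_R(x)\}.$$
These sets are finite, and for fixed $x$ they exhaust $\QE$. The role of
bushiness is to give each quasi-edge a coarsely well-defined position:

\begin{lemma}
\label{LemPosition}
If $\QE(x,R)\cap\QE(y,R)\ne\emptyset$, for an integer $R$, then
$d(x,y)<2(R+b+1)$.
\end{lemma}

\begin{proof}
Otherwise some vertex of $[x,y]$ is farther than $R+b$ from both $x$ and $y$.
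Take a branch vertex within $b$ of it, and let $z$ be the point of $[x,y]$
nearest to that branch vertex. Then $T-z$ has three distinct components
$U_x\supset N_R(x)$, $U_y\supset N_R(y)$ and $U$, with $U$ infinite.

Let $[A]$ and $[A']$ be quasi-edges with $\partial A\subset U_x$ and
$\partial A'\subset U_y$. As $T-U_x$ and $T-U_y$ are connected, we may assume
after complementing that $A\subset U_x$ and $A'\subset U_y$. Now
$A\mathbin\triangle A'$ contains the infinite set $A$ and misses the infinite
set $U$, so $[A]\ne[A']$.
\end{proof}

Suppose that a group $H$ acts on the set $\QE$. We say that the action
\emph{follows} a map $\theta\from H\to T$ if $\theta(H)$ is coarsely dense and
for each $R$ there is an $R'$ such that, for all $h\in H$,
\begin{equation}
\label{EqFollow}
h\,\QE(o,R)\subset\QE(\theta h,R')
\qquad\text{and}\qquad
h^{-1}\QE(\theta h,R)\subset\QE(o,R').
\end{equation}
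Both of our theorems are applications of the following one.

\begin{theorem}
\label{ThmTree}
Suppose that an action of $H$ on $\QE$ follows $\theta\from H\to T$. Then $H$
acts on a bushy tree $T'$ of bounded valence, without inversions and with
finite quotient, and there are a vertex $o'\in T'$ and a quasi-isometry
$\phi\from T'\to T$ such that $d(\phi(ho'),\theta h)$ is bounded independently
of $h$.
\end{theorem}

We make the applications first, and prove Theorem \ref{ThmTree} in the last
section.

\begin{proof}[Proof of Theorem \ref{ThmQuasiAction}]
For a quasi-isometry $u\from T\to T$ and a cut $A$, the map $u$ sends
$\partial(u^{-1}A)$ into a bounded neighborhood of $\partial A$. So
$u^*[A]=[u^{-1}A]$ defines an endomorphism of $H^1_c(T;\F)$. Moving $u$ a
bounded amount changes $u^{-1}A$ by a finite set and so does not change $u^*$.
In particular $u^*$ is invertible. Moreover
$u^*\QE(ux,R)\subset\QE(x,R')$, where $R'$ depends only on $R$ and the
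constants of $u$.

Given a cobounded quasi-action $u_h(x)=h\cdot x$, let $h$ act on $\QE$ as
$(u_h^*)^{-1}=u_{h^{-1}}^*$. Applying the last inclusion to $u_h$ and
$u_{h^{-1}}$ shows that this action follows $\theta h=h\cdot o$. Take $\phi$
from Theorem \ref{ThmTree}. Both $\phi(gho')$ and $g\cdot\phi(ho')$ are
uniformly close to $gh\cdot o$, and $Ho'$ is coarsely dense in $T'$, so $\phi$
is a quasiconjugacy.
\end{proof}

\section*{Homogeneous graphs of groups: proof of Theorem \ref{ThmHomogeneous}}

Let $G=\pi_1\Gamma$ act on its Bass-Serre tree $T$. By Lemma \ref{LemPD} edge
groups have finite index in the adjacent vertex groups, so $T$ has bounded
valence. It is uniformly bushy because the action is cocompact. We regard
cohomology with coefficients in $\F G$ as a left $G$-module, with $g$ acting by
right multiplication by $g^{-1}$ on the coefficients.

\begin{proposition}
\label{PropCohomology}
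The group $G$ is of type $\FP_\infty$ over $\F$, and
$H^{n+1}(G;\F G)\cong H^1_c(T;\F)$ as $G$-modules.
\end{proposition}

\begin{proof}
This is the Mayer--Vietoris sequence of a graph of groups \cite{Chi}. Let $V$
and $E$ be the vertex and edge sets of $T$. Orient $T$ invariantly, with
initial and terminal vertex maps $\iota,\tau\from E\to V$. There is an exact
sequence
$$0\to\F[E]\xrightarrow{\ \iota+\tau\ }\F[V]\to\F\to0.$$
The modules $\F[E]$ and $\F[V]$ are of type $\FP_\infty$ by Lemma \ref{LemPD},
so $\F$ is too.

Put $\E^i(M)=\Ext^i_{\F G}(M,\F G)$. If $s$ is a vertex or edge, then
$$\E^i(\F[Gs])=H^i(G_s;\F G)=\bigoplus_{G_sg\in G_s\backslash G}H^i(G_s;\F[G_sg]),$$
by Shapiro's lemma and because $G_s$ is of type $\FP_\infty$. Each summand is a
copy of $H^i(G_s;\F G_s)$, so the sum vanishes for $i=n+1$. For $i=n$, let
$\omega_s$ be the unique nonzero element of the summand with $g=1$. This
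definition is invariant under conjugation, so $g\omega_s=\omega_{gs}$, and
these classes form a basis. Thus $\E^n(\F[V])=\F[V]$ and $\E^n(\F[E])=\F[E]$.

Let $v$ be an endpoint of an edge $e$. The map $ge\mapsto gv$ induces the
restriction $H^n(G_v;\F G)\to H^n(G_e;\F G)$. The image of $\omega_v$ lies in
$H^n(G_e;\F G_v)$, which has basis $\{\omega_{e'}\mid e'\in G_ve\}$. This image
is $G_v$-invariant. It is nonzero, because $\F G_v$ is coinduced from $\F G_e$,
and Shapiro's isomorphism $H^n(G_v;\F G_v)\to H^n(G_e;\F G_e)$ factors through
restriction. So it is the sum of all these basis elements. Consequently
$(\iota+\tau)^*$ takes each vertex to the sum of the edges incident to it; it
is the coboundary map $\delta$ of $T$. The long exact sequence of $\E^*$ now
reads
$$\F[V]\xrightarrow{\ \delta\ }\F[E]\to H^{n+1}(G;\F G)\to0. \qedhere$$
\end{proof}

\begin{lemma}
\label{LemFinite}
Let $m\ge1$. Each quasi-isometry $u\from G\to G$ induces an automorphism $u^*$
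of $H^m(G;\F G)$. We have $(uv)^*=v^*u^*$, maps at bounded distance induce the
same automorphism, and left translation by $g$ induces the action of $g^{-1}$.

If $\mathcal U$ is a family of quasi-isometries with common constants, and
$\{u(1)\mid u\in\mathcal U\}$ is bounded, then
$\{u^*\alpha\mid u\in\mathcal U\}$ is finite for every class $\alpha$.
\end{lemma}

\begin{proof}
Call a tuple in $G$ \emph{$r$-small} if it has diameter at most $r$. Consider
the functions $c\from G^{i+1}\to\F$ which, for each $r$, are nonzero on only
finitely many $r$-small tuples. There are finitely many $G$-orbits of $r$-small
tuples, so the formula $\hat c(\sigma)=\sum_g c(g^{-1}\sigma)\,g$ identifies
these functions with the standard cochains $\Hom_G(\F[G^{i+1}],\F G)$. The
action of $G$ becomes left translation of functions.

Pulling back by a quasi-isometry preserves the support condition and commutes
with the coboundary. If $u$ and $u'$ are at bounded distance, then so that
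their pullbacks agree on cohomology it suffices to note that the usual chain
homotopy, which sends $c$ to
$$(x_0,\dots,x_{i-1})\mapsto\sum_j c(ux_0,\dots,ux_j,u'x_j,\dots,u'x_{i-1}),$$
also preserves the support condition. This proves the first paragraph.

Choose a free resolution $P_*$ of $\F$ with $P_m$ finitely generated, and a
chain homotopy equivalence $P_*\to\F[G^{*+1}]$ over $\F G$. The image of $P_m$
lies in the span of the $r$-small tuples, for some $r$. Hence the class of an
$m$-cocycle is determined by its values on $r$-small tuples.

Let $c$ represent $\alpha$. Every $u\in\mathcal U$ takes $r$-small tuples to
$r'$-small tuples, for one $r'$. So if $\sigma$ is $r$-small and
$c(u\sigma)\ne0$, then $u\sigma$ belongs to a fixed finite set, and $\sigma$
lies in a ball about $1$ which does not depend on $u$. Since $\F$ is finite,
the cocycles $u^*c$ have only finitely many different restrictions to the
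$r$-small tuples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHomogeneous}]
Let $f\from H\to G$ be a quasi-isometry with coarse inverse $\bar f$, and put
$a_h(x)=f(h\bar f(x))$. The maps $a_h$ form a quasi-action of $H$ on $G$. By
Lemma \ref{LemFinite} and Proposition \ref{PropCohomology}, letting $h$ act as
$(a_h^*)^{-1}$ defines an action of $H$ on $\QE$.

We claim that this action follows $\theta h=f(h)o$. The image of $\theta$ is
coarsely dense because $G$ acts cocompactly. The quasi-isometries
$$x\mapsto f(h)^{-1}a_h(x)\qquad\text{and}\qquad x\mapsto a_{h^{-1}}(f(h)x)$$
have common constants and move $1$ a bounded distance. They induce,
respectively, the permutations $h^{-1}f(h)$ and $f(h)^{-1}h$ of $\QE$. By Lemma
\ref{LemFinite}, the images of the finite set $\QE(o,R)$ under all of these
permutations lie in a single $\QE(o,R')$. Since $f(h)\QE(o,S)=\QE(\theta h,S)$
for every $S$, this is precisely \eqref{EqFollow}.

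Theorem \ref{ThmTree} now expresses $H$ as the fundamental group of a finite
graph of groups with bushy Bass-Serre tree $T'$, and it remains to identify the
stabilizers. When a finitely generated group acts on a locally finite tree, a
set of elements moves a vertex a bounded distance if and only if it is coarsely
contained in the stabilizer of that vertex. For $S\subset H$, the
quasi-isometry $\phi$ shows that $So'$ is bounded if and only if $f(S)o$ is
bounded. Taking $S=H_{o'}$ and then $S=\bar f(G_o)$, we get
$$f(H_{o'})\ceq G_o.$$
So $H_{o'}$ and $G_o$ are coarsely equivalent in their restricted metrics. A
subgroup is finitely generated exactly when it is coarsely connected, so
$H_{o'}$ is finitely generated. Word metrics on these subgroups are coarsely
equivalent to the restricted metrics, and a coarse equivalence between word
metrics is a quasi-isometry. Hence $H_{o'}$ is quasi-isometric to $G_o$.
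Finally, both trees are locally finite, so every vertex or edge stabilizer of
$T'$ is commensurable to $H_{o'}$, and every one of $T$ is commensurable to
$G_o$.
\end{proof}

\section*{From quasi-edges to a tree: proof of Theorem \ref{ThmTree}}

We first make an orbit of quasi-edges into a graph $Y$ quasi-isometric to $T$.
The edges of $T'$ will be the cheapest cuts between ends of $Y$.

\medskip
\textbf{Step 1: The graph.} Fix $\alpha\in\QE$ and let $Y=H\alpha$. By
\eqref{EqFollow} there is an $R_0$ with $h\alpha\in\QE(\theta h,R_0)$ for all
$h$. This has two consequences.
\begin{itemize}
\item[(a)] The set $S_r=\{h^{-1}h'\alpha\mid d(\theta h,\theta h')\le r\}$ is
finite for each $r$. Indeed $h'\alpha\in\QE(\theta h,R_0+r)$ for such pairs,
and the second half of \eqref{EqFollow} applies.
\item[(b)] If $h^{-1}h'\alpha$ ranges over a finite set, then
$d(\theta h,\theta h')$ stays bounded. Indeed the first half of
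\eqref{EqFollow} puts $h'\alpha$ in $\QE(\theta h,R')$ for a fixed $R'$, and
Lemma \ref{LemPosition} applies.
\end{itemize}
Let $\theta(H)$ be $c$-dense and put $r=2c+1$. Join $g\alpha$ to $g\beta$ by an
edge whenever $g\in H$ and $\beta\in S_r-\{\alpha\}$. Then $H$ acts on $Y$ by
automorphisms, transitively on vertices.

If $d(\theta h,\theta h')\le r$ then $h\alpha$ and $h'\alpha$ are equal or
adjacent. Following a geodesic of $T$, we obtain
$d_Y(h\alpha,h'\alpha)\le d(\theta h,\theta h')+1$ for all $h,h'$. Conversely,
if $h\alpha$ and $h'\alpha$ are equal or adjacent, then both lie in some
$gS_r$. By (a) and (b), $\theta h$ and $\theta h'$ are then uniformly close to
$\theta g$, so $d(\theta h,\theta h')\le C$ for a constant $C$. In particular
the neighbors of $\alpha$ lie in $S_C$, so $Y$ has bounded valence. Choosing
one $h$ for each vertex $h\alpha$ and setting $q(h\alpha)=\theta h$ gives a
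quasi-isometry $q\from Y\to T$. It satisfies $d(q(h\alpha),\theta h)\le C$ for
every $h$, and takes adjacent vertices to within $C$ of each other.

\medskip
\textbf{Step 2: Minimal cuts have small boundary.} Distinct ends $\xi,\xi'$ of
$Y$ correspond to ends of $T$ lying on opposite sides of some edge. The
preimage under $q$ of one side is a cut separating $\xi$ from $\xi'$. Its
boundary has uniformly bounded diameter, so it has at most $M$ boundary edges,
where $M$ does not depend on the ends.

Let $A$ minimize $|\delta A|$ among the cuts separating $\xi$ from $\xi'$. Then
$A$ is connected: otherwise it has finitely many components, and the one
containing $\xi$ or $\xi'$ has fewer boundary edges. Likewise $A^*$ is
connected. We claim that
\begin{equation}
\label{EqDiam}
\operatorname{diam}\partial A\le D
\end{equation}
for a constant $D$ independent of $\xi,\xi',A$.

Let $x,y\in A\cap\partial A$, and let $z$ be a vertex of $[qx,qy]$. As $T$ is a
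tree, every path from $x$ to $y$ has a vertex mapped within $C$ of $z$. There
is such a path in $A$, and another whose interior lies in $A^*$. So a point of
$A$ and a point of $A^*$ are both mapped within $2C$ of $z$. These points are a
bounded distance apart, and a geodesic between them crosses $\delta A$. Thus
$[qx,qy]$ lies in a bounded neighborhood of $q(\partial A)$, a set of at most
$2M$ points. This bounds $d(qx,qy)$, hence $d(x,y)$, and proves \eqref{EqDiam}.

\medskip
\textbf{Step 3: Walls do not cross.} For disjoint sets $P,P'\subset Y$, let
$w_j(P,P')$ be the number of pairs $(x,y)\in P\times P'$ with $d(x,y)\le j$.
Put
$$\langle P,P'\rangle=\bigl(w_1(P,P'),\,w_D(P,P')\bigr),
\qquad \|A\|=\langle A,A^*\rangle .$$
For a cut $A$, the \emph{norm} $\|A\|$ is a pair of nonnegative integers whose
first entry is $|\delta A|$. Order such pairs lexicographically; this is a well
ordering, compatible with addition. A \emph{wall} is a cut which, for some pair
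of distinct ends, has least norm among the cuts separating them. Any two
distinct ends are separated by a wall, and the set of walls is invariant under
$H$ and under complementation. Step 2 applies to every wall.

The \emph{corners} of two cuts $A,B$ are the cuts $A\cap B$, $A^*\cap B^*$,
$A\cap B^*$ and $A^*\cap B$. The first two are \emph{opposite}, as are the last
two. Counting pairs of vertices gives
\begin{equation}
\label{EqCorners}
\|A\|+\|B\|=\|A\cap B\|+\|A^*\cap B^*\|+2\langle A\cap B^*,A^*\cap B\rangle .
\end{equation}

We claim that any two walls $A,B$ have an empty corner. Suppose not. The
connected sets $A$ and $A^*$ each meet both $B$ and $B^*$, so each contains an
edge of $\delta B$. Thus all four corners meet $\partial B$, and by
\eqref{EqDiam} they come within $D$ of one another. The last term of
\eqref{EqCorners} is therefore positive, and remains so when $B$ is replaced by
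$B^*$. Hence
\begin{equation}
\label{EqStrict}
\|P\|+\|P'\|<\|A\|+\|B\|\qquad\text{for all opposite corners $P,P'$.}
\end{equation}
Say $\|A\|\ge\|B\|$, and let $A$ and $B$ be walls for the pairs of ends
$\xi,\xi'$ and $\eta,\eta'$ respectively. The corner containing $\xi$ and the
corner containing $\xi'$ each separate $\xi$ from $\xi'$, so each has norm at
least $\|A\|$. By \eqref{EqStrict} they are not opposite. As they lie on
different sides of $A$, they are the two corners on one side of $B$. One of
$\eta,\eta'$ lies on the other side of $B$. Its corner separates $\eta$ from
$\eta'$, so has norm at least $\|B\|$, and it is opposite to one of the first
two corners. This contradicts \eqref{EqStrict}.

\medskip
\textbf{Step 4: Walls occur everywhere.} We claim that there is an integer $L$
with the following property: for every geodesic $\gamma\from[-s,t]\to Y$ with
$s,t\ge L$, some wall $A$ with $\partial A\subset N_L(\gamma(0))$ separates the
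endpoints of $\gamma$.

If not, choose a counterexample $\gamma_L$ for each $L$, and translate it by
$H$ so that $\gamma_L(0)=\alpha$. A subsequence converges pointwise to a
bi-infinite geodesic $\gamma$. Its image under $q$ is a quasi-geodesic line in
a tree, so its two ends are distinct. Let $A$ be a wall separating them, with
$\partial A\subset N_R(\alpha)$. A geodesic which is at $\alpha$ at time $0$
can cross $\delta A$ only during $[-R,R]$. So $A$ separates $\gamma(-R)$ from
$\gamma(R)$. It therefore separates the endpoints of any $\gamma_L$ with
$L\ge R$ that agrees with $\gamma$ on $[-R,R]$, a contradiction.

Let $\nu(x,y)$ be the number of pairs of walls $\{A,A^*\}$ separating $x$ from
$y$. Points spaced $2L+1$ apart along a geodesic yield walls with disjoint
boundaries, which gives the first inequality in
\begin{equation}
\label{EqCount}
\Bigl\lfloor\frac{d(x,y)}{2L+1}\Bigr\rfloor\le\nu(x,y)\le C'd(x,y).
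\end{equation}
For the second, $\delta A$ determines $\{A,A^*\}$. So by \eqref{EqDiam} and
bounded valence, the number of pairs whose boundary contains a given edge is at
most some constant $C'$.

\medskip
\textbf{Step 5: The tree.} We recall Dunwoody's construction. An
\emph{orientation} is a set of pairwise intersecting walls containing one
member of each pair $\{A,A^*\}$. Each $x\in Y$ gives an orientation
$p(x)=\{A\mid x\in A\}$. The vertices of $T'$ are the orientations which differ
from one, and hence every, $p(x)$ on finitely many pairs. Two vertices are
adjacent if they differ on exactly one pair. The group $H$ acts on $T'$, and
$p\from Y\to T'$ is equivariant.

If $\sigma\ne\sigma'$ are vertices, choose $A\in\sigma-\sigma'$ minimal under
inclusion. Replacing $A$ by $A^*$ in $\sigma$ gives an orientation, since any
other member of $\sigma$ disjoint from $A^*$ would be a smaller element of
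$\sigma-\sigma'$. So $T'$ is connected, and the distance between two vertices
is the number of pairs on which they differ. In particular $d(px,py)=\nu(x,y)$,
and $p$ is a quasi-isometric embedding by \eqref{EqCount}.

If an edge of $T'$ switches $\{A,A^*\}$, then every other wall chosen by its
endpoints meets both $A$ and $A^*$. By Step 3 at most one member of each pair
does so. Hence no other edge switches $\{A,A^*\}$. A closed path switches each
pair an even number of times, so it repeats every edge it uses, and $T'$ is a
tree.

The edge switching $\{A,A^*\}$ lies on $[px,py]$ for any edge $xy\in\delta A$.
Thus $T'$ is covered by the segments $[px,py]$ with $x,y$ adjacent, each of
length at most $C'$. It follows that $p$ is a quasi-isometry and that $H$ has
finitely many orbits of edges in $T'$. Only finitely many of these segments
contain a given vertex, because preimages of bounded sets under $p$ are finite.
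So $T'$ has bounded valence. It is quasi-isometric to $T$, hence bushy.

Subdivide $T'$ to remove inversions. With $\bar p$ a coarse inverse of $p$, the
vertex $o'=p(\alpha)$ and the quasi-isometry $\phi=q\circ\bar p$ satisfy the
conclusions of Theorem \ref{ThmTree}. \qed

\end{document}
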